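\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\mcl}{\mathcal}
\newcommand{\C}{\mcl{C}}
\newcommand{\E}{\mcl{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Om}{\Omega}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\slone}{\mathrm{sl}_1}

\begin{document}

\title[Higher $E_\infty$ obstructions]{Higher $E_\infty$ obstructions and the range in which they are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
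\begin{abstract}
We extend Robinson's $E_\infty$ obstruction theory to arbitrary operads of spaces and to the later pages of its spectral sequence. There is a single obstruction to lifting an $E_\infty$ structure from the $q$-type of an operad to its $2q$-type. This gives higher obstruction classes, and existence and uniqueness theorems which require vanishing only on a later page and need no convergence hypothesis. Away from the fringe, and locally at a prime $p$, the factor $2$ becomes $p$. Examples show that none of our bounds can be raised by one.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Robinson \cite{Rob} studies the $E_\infty$ structures on a simplicial operad $\C$ which refine a homotopy associative and commutative product $\mu$. He assumes a \emph{loop h-monoid}: the product has a homotopy unit, the spaces of $\C$ are loop spaces, and composition with the product and unit gives loop maps. His Theorems 4 and 5 provide a fringed spectral sequence starting from the stable cohomotopy groups $\pi^*\pi_q\C$, primary obstructions in $\pi^{q+2}\pi_q\C$, and a uniqueness criterion which presupposes complete convergence. He leaves $d_2$ undescribed on the line of obstructions, and defines no later page there.

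Our main results are in \S\ref{sec:obs}. They need neither a unit nor a loop structure. Call an $E_\infty$ structure on the Postnikov truncation $\tau_{\le q}\C$ a \emph{$q$-jet}. Theorem~\ref{thm:single} gives one obstruction to extending a $q$-jet to a $2q$-jet, or to a $(2q+1)$-jet under Robinson's hypotheses. It lies in $\pi_{-1}$ of a filtered spectrum, whose differentials continue those of the homotopy spectral sequence across the fringe. Theorem~\ref{thm:higher} deduces obstructions on the later pages. Theorem~\ref{thm:hensel} proves existence and uniqueness from vanishing on such a page, with no assumption on convergence. In \S\ref{sec:app} we apply it to ring spectra for which infinitely many of Robinson's uniqueness groups are non-zero.

We also determine how far such a linear theory can go. By Theorems \ref{thm:single} and \ref{thm:plocal}, the passage from $\pi_a\C$ to $\pi_b\C$ is governed by a spectrum in the following ranges.
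\begin{center}
\begin{tabular}{l|c|c}
 & operads of spaces & operads of spectra\\ \hline
on and beyond the fringe & $b\le 2a-2$ & $b\le 2a-1$\\
positive degrees, $p$-locally & $b\le pa-p$ & $b\le pa-1$
\end{tabular}
\end{center}
Theorem~\ref{thm:sharp} shows that all four bounds are best possible. For the last one our examples have $a$ even.

Higher obstructions for general cosimplicial spaces are due to Bousfield \cite{Bou}. For $A_\infty$ structures they were developed by Angeltveit \cite{Ang} and Muro \cite{Mur}; see \cite{JM} for uniqueness criteria on a later page. Muro works with non-symmetric operads of chain complexes, where he finds the doubling range, and he conjectures that there are versions for operads of spaces. Hoang \cite{Hoa} identified stable cohomotopy with the Quillen cohomology of the $E_\infty$ operad, so the primary part of our theory is close to what is known. The transport of Postnikov data along product-preserving functors is in the spirit of \cite{HNP}. The right-hand column of the table is modelled on the comparison of a ring spectrum with its units by Mathew and Stojanoska \cite{MS} and by Heard, Mathew and Stojanoska \cite{HMS}. The bound $pa-p$ is the one in Heuts' Lie models for truncated spaces \cite{Heu}.

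\section{Operads}\label{sec:op}

\subsection{Conventions}

As in \cite{Rob}, an operad has terms $\C_S$ indexed by finite sets and compositions $\circ_s\colon\C_S\times\C_U\to\C_{S\sqcup_sU}$, and need not have an identity. The $E_\infty$ operad used there is empty for $|S|\le1$, so we discard those arities throughout.

Such operads are the algebras over a coloured operad $\mcl{O}$ in sets with free symmetric group actions. We can therefore speak of operads in any symmetric monoidal $\infty$-category \cite{HA}. For spaces and for rational chain complexes this gives the homotopy theory of strict operads \cite{PS}. Limits and sifted colimits of operads of spaces are formed termwise. Lax symmetric monoidal functors carry operads to operads. A fully faithful symmetric monoidal functor is also fully faithful on operads, and an operad is in its image when all the terms are. The monoidal structure is the cartesian product unless we say otherwise.

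An $E_\infty$ operad is a terminal object $*$ in the $\infty$-category of operads of spaces. The space of $E_\infty$ structures on $\C$ is thus
$$\E(\C)=\Map(*,\C),$$
and $\E$ preserves limits. An operad with an $E_\infty$ structure is an operad of pointed spaces.

\begin{defi}
A \emph{linear operad} is an operad in spectra with respect to the cartesian product. A \emph{spectral operad} is an operad in spectra with respect to the smash product.
\end{defi}

Suspension and the truncations $\tau_{[a,b]}$ preserve products of spectra, so they act on linear operads. If $M$ is a linear operad, the spaces $\E(\Om^\infty\Sigma^iM)$ form a spectrum $T(M)$, and $T$ is an exact functor. We write $\bS$ for the sphere spectrum and $\map$ for function spectra.

\subsection{Torsors}

Let $a\ge1$. Let $\mcl{A}_a$ be the $\infty$-category of pairs $(E,x)$, where $E$ is a spectrum with homotopy in degrees $[a,2a-1]$ and $x\in\Om^\infty\Sigma E$. Let $\Phi(E,x)$ be the unpointed space of paths from $0$ to $x$. The following lemma is an unpointed form of a result in \cite[\S5]{MS}.

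\begin{lemma}\label{lem:torsor}
The functor $\Phi$ from $\mcl{A}_a$ to spaces preserves products and is fully faithful. Its image contains every $(a-1)$-connected space which is $(2a-2)$-truncated, or is a $(2a-1)$-truncated loop space.
\end{lemma}

{\it Proof.} Products are clearly preserved. Since $\pi_0\Sigma E=0$, every object is equivalent to one of the form $(E,0)$. On mapping spaces between such objects $\Phi$ is the map
$$\Map(E,E')\times\Om^\infty E'\lra\Map(\Sigma^\infty\Om^\infty E,E')\times\Om^\infty E'$$
induced by the counit. By Freudenthal's theorem $\pi_i\Om^\infty E\to\pi_i\Sigma^\infty\Om^\infty E$ is onto for $i\le2a-1$. The counit gives a left inverse, and so is an isomorphism in these degrees. As $E'$ is $(2a-1)$-truncated, the displayed map is an equivalence.

An $(a-1)$-connected, $(2a-2)$-truncated space is an infinite loop space, again by Freudenthal's theorem. In the remaining case apply this, with $a+1$ for $a$, to a connected delooping. $\Box$

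\subsection{Loop spaces at an odd prime}

The next lemma is a homotopical analogue of Lazard's correspondence \cite{Laz}. Heuts \cite{Heu} models the same spaces by spectral Lie algebras. We need a natural identification of the loop space, which we obtain directly from power maps.

\begin{lemma}\label{lem:lazard}
Let $p$ be an odd prime, $a\ge2$ and $b=p(a-1)$. Let $\mcl{B}$ and $\mcl{D}$ be the $\infty$-categories of pointed spaces and of spectra whose homotopy groups are $p$-local and lie in degrees $[a,b]$. There is a product-preserving functor $\Lambda\colon\mcl{B}\to\mcl{D}$ with a natural equivalence of pointed spaces $\Om F\simeq\Om^{\infty+1}\Lambda F$.
\end{lemma}

{\it Proof.} Let $\mcl{W}$ be the full subcategory of pointed spaces on the finite wedges of copies of $S^{a-1}$. Let $\mcl{W}'$ be the full subcategory of spectra on their suspension spectra. The formula $X\mapsto\tau_{\le b}(S^1\wedge X)_{(p)}$ defines functors $s\colon\mcl{W}\to\mcl{B}$ and $s'\colon\mcl{W}'\to\mcl{D}$. Choose an integer $\lambda$ which is a primitive root modulo $p$. The self-map of $S^1$ of degree $\lambda$ induces natural automorphisms $\lambda_*$ of $s$ and $s'$. These functors therefore lift to the categories $\mcl{B}^{B\Z}$ and $\mcl{D}^{B\Z}$ of objects with an automorphism. The functor
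$$\tau_{\le b}\Sigma^\infty\colon\mcl{B}^{B\Z}\lra\mcl{D}^{B\Z}$$
carries $s$ to $s'\Sigma^\infty$. We claim that it is fully faithful on the objects $sX$.

We use three classical $p$-local facts. Odd spheres are H-spaces. The group $\pi_iS^{2k}$ is the direct sum of the suspension of $\pi_{i-1}S^{2k-1}$ and of $[\iota,\iota]\circ\pi_iS^{4k-1}$. The group $\pi_iS^{2k-1}$ is stable for $i<2pk-3$. Hilton's theorem and the first two facts split $\pi_*sY$, for $Y\in\mcl{W}$, into summands indexed by Whitehead products. A summand of weight $w$ vanishes below degree $w(a-1)+1$, and $\lambda_*$ acts on it as $\lambda^w$. Only weights $w<p$ survive the truncation. The part of weight one maps isomorphically to $\pi_*s'\Sigma^\infty Y$ by the third fact, and the other summands map to zero. Since $\lambda^{w-1}-1$ is a $p$-local unit for $1<w<p$, we conclude that $\pi_*sY\to\pi_*s'\Sigma^\infty Y$ is onto and that $\lambda^{-1}\lambda_*-1$ is invertible on its kernel.

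The map of mapping spaces in the claim is obtained from
$$\Map_*(X,\Om sY)\lra\Map_*(X,\Om^{\infty+1}s'\Sigma^\infty Y)$$
by taking homotopy fixed points of $\Z$, whose generator acts on homotopy groups as $\lambda^{-1}\lambda_*$. This is an equivariant loop map, because $X$ is a suspension. It induces isomorphisms on the invariants and coinvariants of all homotopy groups, and the claim follows.

We can therefore lift $s'$ and forget the automorphism, to get a functor $\sigma\colon\mcl{W}'\to\mcl{B}$ with $\sigma\Sigma^\infty\simeq s$. It preserves finite coproducts, because $s$ does. Product-preserving presheaves on $\mcl{W}'$ and $\mcl{W}$ are respectively the $(a-2)$-connected spectra and pointed spaces, and restriction corresponds to $\Om^\infty$ (\cite[\S5.5.8]{HTT}, \cite[\S5.2.6]{HA}). Let $\Sigma^{-1}\Lambda F$ be the spectrum given by the presheaf $\Map(\sigma(-),F)$. The restriction of this presheaf to $\mcl{W}$ is $\Map_*(-,\Om F)$, so $\Om^{\infty+1}\Lambda F\simeq\Om F$. Homotopy groups now show that $\Lambda F\in\mcl{D}$ and that $\Lambda$ preserves products. $\Box$

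\subsection{The tangent operad of a spectral operad}

Let $\bC$ be a spectral operad, and let $\C=\Om^\infty\bC$ be pointed by an $E_\infty$ structure $\phi$. For any $E_\infty$ ring $A$, the spectra $\bC_S\wedge A$ form a spectral operad. Take for $A$ the trivial square-zero extensions $\bS\oplus\bS^i$. The fibres over $\phi$ of
$$\Om^\infty\bigl(\bC\wedge(\bS\oplus\bS^i)\bigr)\lra\C$$
are then the operads $\Om^\infty\Sigma^iM$ for a linear operad $M$, the \emph{tangent operad} at $\phi$. Its terms are $M_S=\bC_S$, and its composition is $(x,y)\mapsto x\circ_s\phi+\phi\circ_sy$.

\begin{lemma}\label{lem:exp}
Let $1\le a\le b$. Suppose either that $j=0$ and $b<2a$, or that $j=1$ and $b<pa$, where $p$ is a prime such that $(p-1)!$ is invertible on $\pi_i\bC$ for $a\le i\le b$. Then there is an equivalence of pointed operads
$$\Om^j\tau_{[a,b]}\C\;\simeq\;\Om^{\infty+j}\tau_{[a,b]}M.$$
In each arity it is induced by translating $\phi$ to $0$.
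\end{lemma}

{\it Proof.} The tangent operad is natural in $\bC$, so we may replace $\bC$ by $\tau_{[0,b]}\bC$. Let
$$B=\bigoplus_{k\ge0}B_k,\qquad B_k=\bigl((\bS^{-j})^{\wedge k}\bigr)_{h\Sigma_k},$$
be the free $E_\infty$ ring on $\bS^{-j}$, graded by $k$. For a spectrum $E$ put
$$\rho(E)=\bigoplus_{k\ge0}(\tau_{\ge ak}E)\wedge B_k .$$
The graded spectra whose $k$th term is $ak$-connective form a symmetric monoidal subcategory of graded spectra. The functor $E\mapsto(\tau_{\ge ak}E)_k$ is right adjoint to the direct sum functor on it, and so is lax symmetric monoidal. Termwise smash product with the graded ring $B$ is also lax symmetric monoidal. Hence so are $\rho$ and the transformation $\rho(E)\to E\wedge B$.

The augmented $E_\infty$ rings $\bS\oplus\bS^{-j}$ and $\map(S^j_+,\bS)$ both have augmentation ideal $\bS^{-j}$, so each receives a map from $B$. We obtain maps of spectral operads, over and under $\bC$,
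$$\bC\wedge(\bS\oplus\bS^{-j})\lla\rho(\bC)\lra\map(S^j_+,\bC).$$
The summands of $\rho(\bC)$ with $k\ge2$ vanish. If $ak>b$ this is because $\tau_{\ge ak}\bC=0$. Otherwise $j=1$ and $k<p$. The homology of $B_k$ is then a shift of that of $\Sigma_k$ with sign coefficients, so $B_k[1/k!]=0$. Thus $\rho(\bC)_S=\bC_S\oplus\Sigma^{-j}\tau_{\ge a}\bC_S$.

Apply $\Om^\infty$ and take fibres over $\phi$. This gives maps of pointed operads $\Om^{\infty+j}M\leftarrow\mcl{F}\to\Om^j\C$ with $\mcl{F}_S=\Om^{\infty+j}\tau_{\ge a}\bC_S$. In each arity the first is the evident map, and the second is its translate by $\phi$. So $\mcl{F}$ is the $(a-j-1)$-connected cover of both operads. $\Box$

\section{Homological algebra of $\Theta$-modules}

\subsection{Modules}\label{sec:mod}

Let $\Gamma$ be the category of finite based sets $S^+=S\sqcup\{0\}$. Let $\Theta$ be the subcategory of surjections between those with $S\ne\emptyset$. A \emph{module} over either category is a cofunctor $L$ to abelian groups. We write $L(S)$ for its value on $S^+$, and $\underline1$ for a singleton.

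A $\Theta$-module gives an operad of abelian groups by the formula
$$x\circ_sy=\omega^*x+\tau^*y\qquad(x\in L(S),\ y\in L(U)),$$
where $\omega\colon(S\sqcup_sU)^+\to S^+$ collapses $U$ to $s$, and $\tau\colon(S\sqcup_sU)^+\to U^+$ collapses the complement of $U$ to $0$. Every morphism of $\Theta$ is, up to isomorphism, at most one map $\tau$ followed by commuting maps $\omega$. The operad axioms are exactly the rules for bringing a composite to this form. So operads of abelian groups are the same as $\Theta$-modules with $L(\underline1)=0$.

There is a version of this for spectra. By \cite{Hoa}, spectrum objects in simplicial operads over $\mcl{P}$ are equivalent, by the forgetful functor, to spectrum objects in infinitesimal $\mcl{P}$-bimodules over $\mcl{P}$. For the terminal operad this identifies linear operads with cofunctors from $\Theta$ to spectra which vanish on $\underline1$. We use this only in \S\ref{sec:app}.

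\subsection{Stable cohomotopy}

Let $t(S)=\Z^S$ be the module of based functions. For a $\Theta$-module $L$ put $\pi^sL=\Ext^s_\Theta(t,L)$.

\begin{lemma}\label{lem:gamma}
If $L$ is the restriction of a $\Gamma$-module, then $\pi^sL$ is its stable cohomotopy $\Ext^s_\Gamma(t,L)$.
\end{lemma}

{\it Proof.} In degree $n$, the Robinson--Whitehouse complex \cite{RW} has one summand for each chain of surjections $S_n\to\dots\to S_1\to\underline1$, namely the $\Gamma$-module represented by $S_n^+$. The faces $\partial_1,\dots,\partial_n$ are those of the bar construction. The face $\partial_0$ is the sum, over $s\in S_1$, of the restrictions to the part of the chain lying over $s$. This complex is a projective resolution of $t$ (\cite{PR}, \cite[Theorem 3]{Rob}). Its faces involve only morphisms of $\Theta$. It therefore suffices to show that the analogous complex of $\Theta$-modules also resolves $t$.

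At $S$, that complex has a basis of chains of surjections $U\to S_n\to\dots\to\underline1$ with $\emptyset\ne U\subset S$. Filter it by $|U|$. The face $\partial_0$ lowers the filtration unless $|S_1|=1$. So the quotient belonging to $U$ is the bar resolution, evaluated at $U$, of the cofunctor on unbased surjections which is $\Z$ on singletons and zero elsewhere. The homology is thus concentrated in degree zero, where the singletons $U$ form a basis. This is $t(S)$. $\Box$

\subsection{Cohomology of the terminal operad}

For a $\Theta$-module $L$, let $HL$ be the linear operad of Eilenberg--Mac\,Lane spectra $HL(S)$, $|S|\ge2$. Put $H^s(L)=\pi_{-s}T(HL)$. The next result is the form we need of calculations in \cite{Rob} and \cite{Hoa}.

\begin{prop}\label{prop:coh}
We have $H^s(L)=0$ for $s<0$ and $H^s(L)\cong\pi^{s+1}L$ for $s\ge1$. There is an exact sequence
$$0\lra\pi^0L\lra L(\underline1)\lra H^0(L)\lra\pi^1L\lra0.$$
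\end{prop}

{\it Proof.} Let $Q$ be the $\Theta$-module represented by $\underline1^+$. The non-empty subsets of $S$ form a basis of $Q(S)$, and characteristic functions give a surjection $Q\to t$. Let $J$ be its kernel. It suffices to prove that $H^s(L)\cong\Ext^s_\Theta(J,L)$.

Let $P_\bullet$ be the cotriple resolution of the terminal operad of sets by operads which are free on graded sets. Each $P_\bullet(S)$ is contractible, so $*$ is the colimit of $P_\bullet$. Each $P_i$ is also free as an operad of spaces, whence
$$\Map(P_i,\Om^\infty\Sigma^nHL)\simeq K(\Hom(P_i,L),n).$$
Thus $H^*(L)$ is the cohomology of $\Hom(P_\bullet,L)=\Hom_\Theta(D_\bullet,L)$, where $D_i$ is a sum of representable modules, one for each generator of $P_i$. We show that $D_\bullet$ resolves $J$.

The elements of $P_i(S)$ are trees with leaves $S$ and with vertices labelled by generators. Let $P_i(\underline1)$ consist of the tree with no vertex. Define a category $\Theta_i$ with the same objects as $\Theta$ by
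$$\Theta_i(S,U)=\coprod_{f\in\Theta(S^+,U^+)}\ \prod_{u\in U^+}P_i(f^{-1}u),$$
with grafting as composition. The projection $\Theta_\bullet\to\Theta$ is a weak equivalence on morphism spaces. An element of $\Theta_i(S,\underline1)$ is a tree with one marked edge, which may be a leaf or the root.

Let $W_i(S)$ be the free abelian group on trees with one marked vertex. A simplicial operator replaces that vertex by a tree, and we sum over the markings of its vertices. Cutting out the marked vertex shows that $W_i$ is a sum of representable $\Theta_i$-modules, and that $W_\bullet\otimes_{\Theta_\bullet}\Z\Theta=D_\bullet$. Send a marked vertex to its outgoing edge minus the sum of its incoming edges, and send a marked edge to the sum of the leaves above it. This gives a sequence of simplicial modules
$$0\lra W_\bullet(S)\lra\Z\Theta_\bullet(S,\underline1)\lra\Z P_\bullet(S)\otimes t(S)\lra0 ,$$
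which is exact because it is so for each tree separately.

This sequence maps onto $D_\bullet\to Q\to t$. The second and third comparison maps are weak equivalences, by contractibility of the $P_\bullet(S)$. Since $W_i$ is free, the first is equivalent to the map of bar constructions
$$B(W_\bullet,\Theta_\bullet,\Z\Theta_\bullet)\lra B(W_\bullet,\Theta_\bullet,\Z\Theta),$$
and this is a weak equivalence in each bar degree. Hence $D_\bullet\to J$ is a weak equivalence. $\Box$

\section{Obstruction theory}\label{sec:obs}

\subsection{Jets}

Let $\C$ be any operad of spaces with a homotopy associative and commutative product $\mu$. The iterates of $\mu$ pick out one component of each $\C_S$. We replace $\C$ by the suboperad of these components. Then $\E(\C)$ is the space of $E_\infty$ structures whose product is homotopic to $\mu$.

\begin{defi}
A \emph{$q$-jet} is a point of $X_q=\E(\tau_{\le q}\C)$. An interval $[a,b]$ with $1\le a\le b$ is \emph{admissible} if $b\le2a-2$, or if $b=2a-1$ and every $\tau_{[a,b]}\C_S$ is a loop space.
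\end{defi}

We have $X_0\simeq*$ and $\E(\C)\simeq\lim X_q$. Subintervals of admissible intervals are admissible. For a loop h-monoid, or for the underlying operad of a spectral operad, every $[a,2a-1]$ is admissible. The interval $[1,1]$ is admissible exactly when the fundamental groups are abelian; otherwise our theory starts from a given $1$-jet.

Given an $(a-1)$-jet, let $\C[a,b]$ be the fibre over it of the map of operads $\tau_{\le b}\C\to\tau_{\le a-1}\C$. Then $X[a,b]=\E(\C[a,b])$ is the space of its extensions to a $b$-jet.

\begin{thm}\label{thm:single}
Let $[a,b]$ be admissible, and let $\phi$ be an $(a-1)$-jet. There is a linear operad $M[a,b]$ with homotopy groups $\pi_q\C$ for $a\le q\le b$ and no others. Writing $T[a,b]=T(M[a,b])$, there is a class $\theta[a,b]\in\pi_{-1}T[a,b]$, and the following hold.
\begin{enumerate}
\item The jet $\phi$ extends to a $b$-jet if and only if $\theta[a,b]=0$. A choice of extension identifies $X[a,b]$ with $\Om^\infty T[a,b]$.
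\item Let $a\le c\le b$. Then $M[a,c]=\tau_{\le c}M[a,b]$, and $\theta[a,b]$ maps to $\theta[a,c]$. If $\phi$ is extended to a $(c-1)$-jet, then $M[c,b]=\tau_{\ge c}M[a,b]$, and $\theta[c,b]$ maps to $\theta[a,b]$. These maps are compatible with the identifications in \emph{(1)}.
\item There is a spectral sequence of abelian groups, defined for $a\le q\le b$ and all $s\ge0$,
$$E_2^{s,q}=H^s(\pi_q\C)\Longrightarrow\pi_{q-s}T[a,b],\qquad d_r\colon E_r^{s,q}\to E_r^{s+r,q+r-1}.$$
Here $E_2^{s,q}=\pi^{s+1}\pi_q\C$ for $s\ge1$. The differential $d_2$ is induced by the $k$-invariants $H\pi_q\C\to\Sigma^2H\pi_{q+1}\C$ of $M[a,b]$.
\end{enumerate}
\end{thm}

{\it Proof.} By Lemma~\ref{lem:torsor} we have $\C[a,b]\simeq\Phi(M,x)$ for an essentially unique operad $(M,x)$ in $\mcl{A}_a$. This consists of a linear operad $M=M[a,b]$ and a point $x$ of $\E(\Om^\infty\Sigma M)=\Om^\infty\Sigma T[a,b]$. Since $\E$ preserves limits, $X[a,b]$ is the space of paths from $0$ to $x$. Taking $\theta[a,b]$ to be the class of $x$ proves (1).

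The maps $\C[c,b]\to\C[a,b]\to\C[a,c]$ lift uniquely to maps of operads in $\mcl{A}_a$, and homotopy groups identify the lifts as in (2). For (3), apply $T$ to the Postnikov tower of $M$ and use Proposition~\ref{prop:coh}. $\Box$
\medskip

An $E_\infty$ structure gives base points in the tower $\{X_q\}$, and hence a fringed spectral sequence for $\pi_*\E(\C)$ \cite[IX.4]{BK}. The case $a=b=q$ of the theorem gives
$$E_2^{s,q}=\pi_{q-s}X[q,q]=H^s(\pi_q\C)\qquad(0\le s\le q)$$
for $q\ge2$, and for $q=1$ if the fundamental groups are abelian. We call $q$ the \emph{row} and $q-s$ the \emph{degree}. The differential from row $a$ to row $b$ in degree $j\ge1$ is the relation
$$\pi_jX[a,a]\lla\pi_jX[a,b-1]\stackrel{\partial}{\lra}\pi_{j-1}X[b,b].$$
When $[a,b]$ is admissible, Theorem~\ref{thm:single} continues it to all degrees.
\medskip

{\bf Notes.}
\begin{enumerate}
\item For a loop h-monoid, $\pi_q\C$ is the part in arities $\ge2$ of the $\Gamma$-module of \cite[Lemma 5]{Rob}, since both structures are given by composition with $\mu$. By Lemma~\ref{lem:gamma} and Proposition~\ref{prop:coh}, our $E_2^{s,q}$ for $s\ge1$ is the group called $E_2^{s+2,q+2}$ there. An $n$-stage in the sense of that paper determines an $(n-3)$-jet.
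\item Unlike \cite{Rob}, we allow homotopies to move $\mu$, and we keep the edge term $H^0$. The latter cannot be replaced by $\pi^1$. For the endomorphism operad of $\bS\times\bS$ all stable cohomotopy vanishes by \'etaleness \cite{RW}, whereas $H^0(\pi_q\C)\cong(\pi_q\bS)^4$.
\end{enumerate}

\subsection{Higher obstructions}

Let $r\ge1$, and suppose that $[q-r+1,q]$ is admissible. This holds for $q\ge2r$, and for $q\ge2r-1$ if the spaces of $\C$ are loop spaces. Then $[q,q+r-1]$ is also admissible. A $(q-1)$-jet gives maps
\begin{equation}\label{eq:diag}
M[q,q+r-1]\lra M[q,q]\lra M[q-r+1,q].
\end{equation}

\begin{defi}
For every $s\ge0$ we put
$$E_{r+1}^{s,q}=\im\bigl(\pi_{q-s}T[q,q+r-1]\lra\pi_{q-s}T[q-r+1,q]\bigr).$$
\end{defi}

This is the group of classes in $H^s(\pi_q\C)$ which survive $d_2,\dots,d_r$, modulo those among them which are hit by these differentials.

\begin{thm}\label{thm:higher}
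Let $\phi$ be a $(q-1)$-jet, and let $[q-r+1,q]$ be admissible. The primary obstruction $\theta[q,q]\in\pi^{q+2}\pi_q\C$ survives to $E_{r+1}^{q+1,q}$. It vanishes there if and only if the $(q-r)$-jet underlying $\phi$ extends to a $q$-jet.
\end{thm}

{\it Proof.} By Theorem~\ref{thm:single}(2), the class $\theta[q,q]$ is the image of $\theta[q,q+r-1]$, and it maps to $\theta[q-r+1,q]$. Now apply Theorem~\ref{thm:single}(1). $\Box$
\medskip

To construct $E_\infty$ structures with this theorem, we need to know the groups in high rows before the corresponding jets have been built.

\begin{lemma}\label{lem:dep}
Let $q\ge2r$. Every $r$-jet determines a diagram of linear operads which agrees with \eqref{eq:diag} for each $(q-1)$-jet extending it. Thus $E_{r+1}^{s,q}$ is defined by the $r$-jet alone.
\end{lemma}

{\it Proof.} Let $\mcl{Y}$ be the $\infty$-category of $r$-connected spaces $Y$, and $\mcl{Y}'$ that of pairs $(Y,y)$ with $y\in\tau_{\le q-1}Y$. Taking fibres of Postnikov truncations and applying Lemma~\ref{lem:torsor} gives a product-preserving functor from $\mcl{Y}'$ to diagrams of spectra $E'\to E''\to E'''$ with homotopy in the three intervals of \eqref{eq:diag}. Mapping spaces between such diagrams are $(r-1)$-truncated.

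The functor $\mcl{Y}'\to\mcl{Y}$ is essentially surjective. On mapping spaces its fibres are path spaces in $r$-connected spaces, so they are $(r-1)$-connected. It therefore becomes an equivalence when mapping spaces are $(r-1)$-truncated. Hence our functor factors through a product-preserving functor on $\mcl{Y}$. Apply the latter to the fibre of $\C\to\tau_{\le r}\C$ over the $r$-jet. An extension to a $(q-1)$-jet lifts this operad to $\mcl{Y}'$, and the resulting diagram is \eqref{eq:diag} because $q-r\ge r$. $\Box$

\subsection{Differentials away from the fringe}

\begin{thm}\label{thm:plocal}
Fix an $E_\infty$ structure on $\C$, a prime $p$, and $1\le a\le b$.
\begin{enumerate}
\item If $\C$ comes from a spectral operad with tangent operad $M$, and $b\le2a-1$, then $M[a,b]\simeq\tau_{[a,b]}M$.
\item Suppose that $\C$ comes from a spectral operad, that $(p-1)!$ is invertible on its homotopy groups, and that $b\le pa-1$. Put $M[a,b]=\tau_{[a,b]}M$. Then $\Om\,\C[a,b]\simeq\Om^{\infty+1}M[a,b]$ as pointed operads.
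\item If $\C$ is any operad with $p$-local higher homotopy groups, and $b\le pa-p$, then there is a linear operad $M[a,b]$, with homotopy in degrees $[a,b]$, for which the same equivalence holds.
\end{enumerate}
In cases \emph{(2)} and \emph{(3)} put $T[a,c]=T(\tau_{\le c}M[a,b])$. For $j\ge1$ and $a\le c\le b$ there are isomorphisms $\pi_jX[a,c]\cong\pi_jT[a,c]$, compatible with truncation and with the boundary maps $\partial$. In particular, the differentials from row $a$ to row $b$ in positive degrees are those of $T[a,b]$.
\end{thm}

{\it Proof.} Parts (1) and (2) follow from Lemma~\ref{lem:exp}, together with the uniqueness in Lemma~\ref{lem:torsor}. For (3) take $M[a,b]=\Lambda\C[a,b]$ as in Lemma~\ref{lem:lazard} if $p$ is odd, and use Lemma~\ref{lem:torsor} if $p=2$.

The equivalence of operads induces one of their Postnikov towers. It therefore identifies the towers $\{\Om X[a,c]\}_c$ and $\{\Om^{\infty+1}T[a,c]\}_c$. This proves the last assertions, except for the boundary
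$$\partial\colon\pi_1X[a,c-1]\lra H^c(\pi_c\C)\qquad(a<c\le b).$$
Let $y\in\Om X[a,c-1]$. The fibre of $\Om\,\C[a,c]\to\Om\,\C[a,c-1]$ over $y$ is the operad of paths from $0$ to $\partial y$ in $\C[c,c]$, which is $\Phi(\Sigma^{c-1}H\pi_c\C,\partial y)$. By Lemma~\ref{lem:torsor}, the class $\partial y$ is determined by this fibre and the identification of its homotopy groups with $\pi_c\C$. The same is true on the linear side. Our equivalence respects the identifications: for $a\ge2$ the spaces involved are connected and simple, and in case (2) it is a loop map in each arity. So the two boundaries agree. $\Box$

\subsection{Existence and uniqueness}

\begin{thm}\label{thm:hensel}
Let $r\ge1$ and $m\ge2r$, and let $\phi$ be an $(m-1)$-jet. Form the groups $E_{r+1}^{s,q}$ for $q\ge m$ from its $r$-jet.
\begin{enumerate}
\item If $E_{r+1}^{q+1,q}=0$ for all $q\ge m$, then the $(m-r)$-jet underlying $\phi$ extends to an $E_\infty$ structure.
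\item If $E_{r+1}^{q,q}=0$ for all $q\ge m$, then any two $E_\infty$ structures extending $\phi$ are homotopic.
\end{enumerate}
The second statement has the following stronger form.
\begin{enumerate}
\item[(3)] Let $\phi$ be an $E_\infty$ structure, and let $m\ge1$. For each $q\ge m$ suppose given an admissible interval $[q,b_q]$, and an interval $[a_q,q]$ which is admissible or is covered by Theorem~\ref{thm:plocal}. Assume that $a_q\to\infty$, and that each composite
$$\pi_0T[q,b_q]\lra\pi^{q+1}\pi_q\C\lra\pi_0T[a_q,q]$$
is zero. Then every $E_\infty$ structure with the same $(m-1)$-jet as $\phi$ is homotopic to $\phi$.
\end{enumerate}
\end{thm}

{\it Proof.} We use twice that $\pi_0\lim Y_n\to\lim\pi_0Y_n$ is onto for any tower of spaces.

(1) Start with $\phi_{m-1}=\phi$. Given $\phi_{q-1}$, Theorem~\ref{thm:higher} yields a $q$-jet $\phi_q$ with the same $(q-r)$-jet. As $q-r\ge r$, the $r$-jet is unchanged, and Lemma~\ref{lem:dep} lets us continue. For each $n$, the images of the $\phi_q$ in $\pi_0X_n$ are eventually constant. They define an element of $\lim\pi_0X_n$, and any lift of it is the required structure.

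(3) Let $\psi$ be the second structure, and let $Y_q$ be the space of paths in $X_q$ between the $q$-jets of $\phi$ and $\psi$. We are given $h_{m-1}\in Y_{m-1}$. Suppose that $h_{q-1}\in Y_{q-1}$ has been chosen. Transport along it makes $\psi$ a point of $X[q,b_q]\simeq\Om^\infty T[q,b_q]$. Let $\delta$ be its image in $\pi_0X[q,q]$. By hypothesis $\delta$ dies in $\pi_0T[a_q,q]$, so it is a boundary from $\pi_1T[a_q,q-1]$; this group is zero if $a_q=q$. By Theorem~\ref{thm:single} or~\ref{thm:plocal}, it is also a boundary for the fibration
$$X[q,q]\lra X[a_q,q]\lra X[a_q,q-1].$$
The two $q$-jets can therefore be joined inside $X[a_q,q]$. This gives $h_q\in Y_q$ with the same image as $h_{q-1}$ in $\pi_0Y_{a_q-1}$. Since $a_q\to\infty$, we obtain an element of $\lim\pi_0Y_n$, and hence a path from $\phi$ to $\psi$.

Part (2) is the case $a_q=q-r+1$, $b_q=q+r-1$ of (3). $\Box$
\medskip

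For a $p$-local spectral operad one may take $a_q=\lfloor q/p\rfloor+1$ and $b_q=2q-1$. At the other extreme, the choice $m=1$ and $a_q=b_q=q$ removes the convergence clause from \cite[Theorem 5]{Rob}. In this case the argument is that of the connectivity lemma in \cite[IX.5]{BK}.

\begin{cor}
If $\C$ has a loop h-monoid and $\pi^n\pi_{n-1}\C=0$ for all $n\ge2$, then any two $E_\infty$ structures refining its product are homotopic. $\Box$
\end{cor}

{\bf Note.} The particular coloured operad $\mcl{O}$ enters the proofs of Theorems \ref{thm:single}--\ref{thm:hensel} only through Proposition~\ref{prop:coh}. Operads over a given operad $\mcl{P}$ are again the algebras over an $\infty$-operad, by unstraightening \cite{Heu2}, and maps $\mcl{P}\to\C$ are maps from the terminal such algebra to $\mcl{P}\times\C$. So these theorems hold for maps from any $\mcl{P}$, such as a little cubes operad, which lift a given map on $\pi_0$. Stable cohomotopy is then replaced by the groups $\pi_{-s}T(HL)$, the Quillen cohomology of $\mcl{P}$.

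\subsection{Graded group rings}

One family of operads will serve both for a counterexample and for an application. Let $G=\Z/p$, and let $R$ be an $E_\infty$ ring. Let $\mathbf{G}(R)$ be the spectral operad of endomorphisms of $R[G]$ as a $G$-graded $R$-module. Thus $\mathbf{G}(R)_S=\prod_{G^S}R$. We point it by the standard multiplication. Let $Z$ be the fibre of the canonical map $\Sigma^\infty_+G\to HG$, and let $\slone R$ be the connected cover of the spectrum of units.

\begin{lemma}\label{lem:group}
For $\mathbf{G}(R)$ and its tangent operad $M$ there are equivalences, compatible with truncations and covers,
$$X_q\simeq\Map(Z,\tau_{\le q}\slone R),\qquad T(\tau_{[a,b]}M)\simeq\map(Z,\tau_{[a,b]}R)\quad(a\ge1).$$
\end{lemma}

{\it Proof.} We may assume that $R$ is connective. By the universal property of Day convolution \cite[\S2.2.6]{HA}, a graded $E_\infty$ structure on $R[G]$ is a non-unital lax symmetric monoidal structure on the constant functor from $G$ to $R$-modules with value $R$. If its product is homotopic to the standard one, it amounts to a non-unital $E_\infty$ map $G\to\Om^\infty\Sigma\slone R$ with a null-homotopy of the underlying map of spaces. Adjoining a new unit to $G$ and then group-completing gives back $G$. So the space of these structures is the fibre of
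$$\Map(HG,\Sigma\slone R)\lra\Map(\Sigma^\infty_+G,\Sigma\slone R),$$
which is $\Map(Z,\slone R)$. This is natural in $R$, and applying it to $\tau_{\le q}R$ gives the first formula.

For an $R$-module $N$, the fibres of $\Om^\infty\mathbf{G}(R\oplus\Sigma^iN)\to\Om^\infty\mathbf{G}(R)$ form a linear operad with terms $\prod_{G^S}N$, functorially in $N$. It is $M$ when $N=R$, and hence is $\tau_{[a,b]}M$ when $N=\tau_{[a,b]}R$. For connected $N$, the fibre of $\slone(R\oplus N)\to\slone R$ is naturally $N$. The second formula follows. $\Box$

\subsection{The ranges are best possible}

If the conclusions of Theorem~\ref{thm:single} hold for $[a,b]$, and an $E_\infty$ structure is given, then the image of $\pi_0X[a,b]$ in $\pi_0X[a,a]=H^a(\pi_a\C)$ is a subgroup. Where this fails, no additive differential can decide which jets extend.

\begin{thm}\label{thm:sharp}
There are operads with $E_\infty$ structures as follows.
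\begin{enumerate}
\item For each $a\ge2$, an operad for which the image of $\pi_0X[a,2a-1]$ in $H^a(\pi_a\C)$ is not a subgroup.
\item The endomorphism operad of a rational ring spectrum, for which the image of $\pi_0X[a,2a]$ in $H^a(\pi_a\C)$ is not a subgroup for any $a\ge1$.
\item For each prime $p$ and each $a\ge2$, a $p$-local operad for which the pointed operad $\Om\,\C[a,pa-p+1]$ is not $\Om^\infty$ of a linear operad.
\item For each prime $p$ and each even $a\ge2$, a $p$-local spectral operad whose tangent operad gives only zero differentials, but which has a non-zero differential from row $a$ to row $pa$ in degree $a$.
\end{enumerate}
\end{thm}

{\it Proof.} (1) Let $Y$ be the fibre of the cup product
$$K(\F_2,a)\times K(\F_2,a)\lra K(\F_2,2a).$$
Let $\C$ be $Y$, with trivial action, in arity two, and a point in higher arities. Then $X_q=\Map(B\Sigma_2,\tau_{\le q}Y)$. A pair $(x,y)\in H^a(B\Sigma_2;\F_2)^2$ extends to a $(2a-1)$-jet exactly when $xy=0$. Three of the four pairs do so.
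\smallskip

(2) Let $V=\Q\oplus I$, where $I^2=0$ and $I$ has a basis in degrees $-1,-1,-2,-3$. We use the cofibrant resolution $C_\infty$ of the rational commutative operad \cite[\S13.1]{LV}. Its generators of arity $k$ have degree $k-2$. A $q$-jet is therefore represented by $C_\infty$ operations $m_2,\dots,m_{q+2}$ on $V$ satisfying Stasheff's relations in arities $\le q+3$. The maps between truncations of the endomorphism operad are surjective, so a jet which extends up to homotopy extends strictly. The base point has $m_k=0$ for $k>2$.

A $C_\infty$ structure on $I$ is dual to a square-zero derivation of degree $-1$ of the completed free graded Lie algebra on generators $\alpha,\beta,\gamma,\epsilon$ of degrees $0,0,1,2$. Define two derivations by
$$\delta_1\gamma=\mathrm{ad}_\alpha^{a+1}\beta,\qquad\delta_2\epsilon=\mathrm{ad}_\alpha^{a+1}\gamma,$$
each being zero on the other generators. Both have square zero. Adjoining the unit gives two $C_\infty$ structures on $V$ whose only higher operations are $m_{a+2}=x_1$ and $m_{a+2}=x_2$ respectively. So the classes of $x_1$ and $x_2$ in $H^a(\pi_a\C)$ extend to $E_\infty$ structures.

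Their sum is represented by $x=x_1+x_2$. Suppose that this $a$-jet extends to a $2a$-jet. The relation in arity $2a+3$ then equates $x\circ x$ with a sum of composites of $m_2$ and $m_{2a+2}$. These composites vanish on inputs of degree $-1$, since $m_{2a+2}$ takes such inputs into $I$ and $I^2=0$. But $x\circ x$ does not vanish on all such inputs, because
$$(\delta_1+\delta_2)^2\epsilon=\mathrm{ad}_\alpha^{2a+2}\beta\ne0 .$$

(3) Put $n=a-1$. Let $F$ be the $p$-localized $(pn+1)$-truncation of a wedge of $p$ copies of $S^a$, with the permutation action of $\Sigma_p$. Let $\C$ be $F$ in arity $p$ and a point in the other arities, all compositions being constant. If $\Om\,\C$ came from a linear operad, then $\Om F$ would have a homotopy associative and commutative addition preserved by $\Sigma_p$. The sum $g\colon(S^n)^p\to\Om F$ of the $p$ inclusions would commute with permutations up to homotopy.

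In degrees $\le pn$, the coalgebra $H_*(\Om F;\F_p)$ agrees with the tensor algebra on primitive classes $x_1,\dots,x_p$ of degree $n$. Let $z$ be the image under $g$ of the fundamental class, and let $c_\sigma$ be the coefficient of $x_{\sigma1}\cdots x_{\sigma p}$ in $z$. Equivariance gives $c_\sigma=\operatorname{sgn}(\sigma)^nc_1$. The coefficient of $x_1\otimes\dots\otimes x_p$ in the iterated diagonal of $z$ is therefore
$$\sum_\sigma\operatorname{sgn}(\sigma)^nc_\sigma=p!\,c_1=0.$$
By naturality of the diagonal it is also $\pm1$, a contradiction.
\smallskip

(4) Take $\mathbf{G}(R)$ for the graded commutative ring $R=\F_p[u]/(u^{p+1})$ with $|u|=a$. As a spectrum $R$ is a sum of Eilenberg--Mac\,Lane spectra. By Lemma~\ref{lem:group}, the differentials given by the tangent operad vanish.

Since $H^1(\Sigma^\infty_+G;\F_p)=0$, there is a class $y\in H^0(Z;\F_p)=E_2^{0,a}$ which restricts to the Bockstein $\beta$ on $\Sigma^{-1}HG$. By Theorem~\ref{thm:plocal} it lifts to $\pi_aX[a,pa-1]$. Suppose that it lifts to $\pi_aX[a,pa]=\pi_a\Map(Z,\slone R)$. We then get a map $\Sigma^{a-1}H\F_p\to\slone R$ lifting $\beta$. Applying $\Om^\infty$ gives a unit
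$$v=1+u\,\beta\iota+\cdots\ \in\ R^0K(\F_p,a-1).$$
We have $v^p=1$, because $p$ annihilates $H\F_p$. On the other hand $v^p=1+u^p(\beta\iota)^p$, and $\beta\iota$ is not nilpotent in $H^*(K(\F_p,a-1);\F_p)$. So $y$ supports the asserted differential. $\Box$

\subsection{Application: finite determinacy for ring spectra}\label{sec:app}

Let $V$ be a homotopy associative and commutative algebra in a stable symmetric monoidal $\infty$-category with exact tensor product. Its endomorphism operad is spectral. Thus there is a single obstruction to extending a $q$-jet on $V$ to a $(2q+1)$-jet, and the higher obstructions of Theorem~\ref{thm:higher} exist for $q\ge2r-1$. If $V$ has a homotopy unit, an $E_\infty$ structure in our sense is unital in an essentially unique way \cite[\S5.4.4]{HA}. Here is a case in which the later pages are needed.

\begin{thm}\label{thm:app}
Let $R$ be an $E_\infty$ ring. Suppose that $R\wedge F\simeq0$ for a finite spectrum $F$ with cells in dimensions $0$ to $d$, where $d\ge1$ and $H_0(F;\F_p)\ne0$. Then every $E_\infty$ $R$-algebra structure on $V=R[\Z/p]$ which has the standard $(2d-2)$-jet is homotopic to the standard structure.
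\end{thm}

{\it Proof.} Put $G=\Z/p$. Regard the tangent operad of the $R$-linear endomorphism operad of $V$ as a cofunctor on $\Theta$, as in \S\ref{sec:mod}. For $|S|\ge2$ it is
$$S\longmapsto\map_V(R[G^{S^+}],V),$$
where $\Theta$ acts on $G^{S^+}$ by summing over fibres. The total sum and the projection to $G^S$ give a natural isomorphism $G^{S^+}\cong G\times G^S$. The tangent operad is therefore $S\mapsto\prod_{G^S}V$, a sum of $p$ copies of that of $\mathbf{G}(R)$. By Lemma~\ref{lem:group} and the definition of $Z$, for admissible $[a,b]$ we have naturally
\begin{equation}\label{eq:group}
\pi_0T[a,b]\cong\bigl(\pi_{-1}\map(H\F_p,\tau_{[a,b]}R)\bigr)^p .
\end{equation}

Put $N_q=\map(H\F_p,\tau_{\ge q}R)$. We claim that $N_q\to N_{q-d+1}$ is null. Since $\map(F,R)=0$, the spectrum
$$\map(F,\tau_{\ge q}R)\simeq\Sigma^{-1}\map(F,\tau_{\le q-1}R)$$
has homotopy only in degrees $[q-d,q-2]$. Its map to $\map(F,\tau_{\ge q-d+1}R)$ is therefore null. The claim follows, because $H\F_p$ is a retract of $H\F_p\wedge F$.

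Now consider the maps
$$N_q/N_{q+d}\lra N_q/N_{q+1}\lra N_{q-d+1}/N_{q+1}.$$
A homotopy class in the image of the first lifts to $N_q$, since its boundary factors through $N_{q+d}\to N_{q+1}$. It then dies under the second, since $N_q\to N_{q-d+1}$ is null. By \eqref{eq:group}, Theorem~\ref{thm:hensel}(3) applies with $m=2d-1$, $a_q=q-d+1$ and $b_q=q+d-1$. $\Box$
\medskip

The hypothesis holds for every $E(n)$-local $R$, with $F$ of type $n+1$. For $R=KU$ and $p$ odd we may take $F$ to be the cone of the Adams self-map of the Moore spectrum, so that $d=2p$. The $E_\infty$ $KU$-algebra $KU[\Z/p]$ is thus determined by its $(4p-2)$-jet. The primary theory cannot show that any finite jet suffices. Indeed, by \eqref{eq:group} the group $\pi^{q+1}\pi_q\C$ is $H^{q+1}(H\F_p;\pi_qKU)^p$, and for every $q=2i(p-1)$ with $i\ge1$ this contains a non-zero class, the integral Bockstein of $P^i$.

\end{document}
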